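\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\Kt}{\mathcal{K}^{\rm t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Euclidean Gibbs Measures versus KMS States]
{Euclidean Gibbs Measures versus KMS States of Quantum Anharmonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium states of a quantum anharmonic crystal can be defined as tempered Euclidean Gibbs measures, which form a set $\Gt$, or as tempered KMS states, which form a set $\Kt$. In finite volume the two notions are equivalent. It is proven that in infinite volume the equivalence fails in both directions. For every mass and temperature there are crystals of scalar oscillators on $\Z^d$, with polynomial potentials and bilinear couplings of finite range, such that: (a) $\Gt$ is a singleton but $\Kt$ is not ($d\geq3$); (b) $\Kt$ is a singleton but $\Gt$ is not, and $\Gt$ contains a measure violating Osterwalder--Schrader positivity ($d\geq3$); (c) $\Gt$ contains a measure which is not invariant under shifts of imaginary time ($d\geq5$). For $d\geq4$ the crystals in (a) and (b) are periodic. The proofs identify $\Gt$ and $\Kt$ with the sets of Gibbs measures of two classical gauge theories which, up to small perturbations, are dual to each other.
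\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A finite system of quantum oscillators in thermal equilibrium has two equivalent descriptions. One is a state on the algebra of observables, singled out by the Kubo--Martin--Schwinger (KMS) condition. The other is a probability measure on temperature loops, given by the Feynman--Kac formula. The Euclidean approach to quantum anharmonic crystals, begun in \cite{AHK} and developed in \cite{AKKR,KP}, carries the second description over to infinite systems. Its basic object is the set $\Gt$ of tempered solutions of the Dobrushin--Lanford--Ruelle (DLR) equation. A phase transition is defined there by $|\Gt|>1$, and its absence is established by proving $|\Gt|=1$.

This interpretation presupposes that $\Gt$ represents the equilibrium states of the quantum system. Kozitsky and Pasurek \cite[Subsection 2.5]{KP} propose to construct KMS states from the elements of $\Gt$ and leave this as an open task. Several results support the proposal. For classical interactions the DLR and KMS conditions agree \cite{AI,Br}. A periodic process which is shift invariant and Osterwalder--Schrader positive determines a KMS state \cite{BF,KL}. Limits of local Gibbs states of bosonic lattice systems have been shown to obey the KMS condition \cite{DLL,PY}. For spin systems, states compatible with a path-space specification are related to KMS states in \cite{ABL}. To our knowledge, it has remained undecided whether every element of $\Gt$ describes a quantum state, and whether every KMS state is described in this way.

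We answer both questions in the negative, within the class of models of \cite{KP}. Even the criterion for a phase transition is affected: uniqueness of the Euclidean Gibbs measure and uniqueness of the KMS state are logically independent.

Our crystals imitate systems of rotors whose configuration space is a covering of a product of circles. A covering carries two families of $\Z_2$-valued labels. The eigenvalues of the deck transformations are conserved quantities, and we show that their distribution classifies the KMS states. The winding numbers of the loops play the same role for the Euclidean Gibbs measures. The two families are related by Wegner's duality \cite{We}. This duality preserves the partition function, but it exchanges defects of dimension $k$ and defects of dimension $d-k-1$. For $d=4$, one description thus sees lines and the other sees surfaces. An infinite line is rough and leaves no trace in the thermodynamic limit. An infinite surface is rigid and produces new states.

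In Section \ref{s2} we define the two sets of states. In Section \ref{s3} we formulate the results and compare them with earlier work. The crystals are built in Section \ref{s4}. Section \ref{s5} contains the main tool, a reduction of both sets to classical models which does not assume uniqueness or translation invariance of the states. The classical models are analyzed in Section \ref{s6}, and the proofs are completed in Section \ref{s7}.

\section{Two Sets of Equilibrium States}\label{s2}

\subsection{The model}
For finite $\Lambda\subset\Z^d$, consider the operator in $L^2(\R^\Lambda)$
\begin{equation}\label{H}
H_\Lambda=\sum_{\ell\in\Lambda}\Big[-\frac1{2m}\frac{\partial^2}{\partial x_\ell^2}+\frac a2x_\ell^2+V_\ell(x_\ell)\Big]-\frac12\sum_{\ell,\ell'\in\Lambda}J_{\ell\ell'}x_\ell x_{\ell'},
\end{equation}
where $m,a>0$, $J_{\ell\ell'}=J_{\ell'\ell}\in\R$ and $J_{\ell\ell}=0$.

\begin{definition}\label{crys}
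The model is called a \emph{crystal} if $J_{\ell\ell'}$ has finite range and takes finitely many values, and the $V_\ell$ belong to a finite family of polynomials of even degree at least four, with positive leading coefficient and $V_\ell(0)=0$. A crystal is \emph{periodic} if it is invariant under $N\Z^d$ for some $N\geq1$.
\end{definition}

Every crystal satisfies Assumption 2.2 of \cite{KP}.

\subsection{Euclidean Gibbs measures}
Fix $\beta>0$. A configuration $\omega$ assigns to each site a continuous real loop $\omega_\ell(\tau)$, $\tau\in\R/\beta\Z$. We write $|\omega_\ell|_2$ for its $L^2$ norm. The set $\Gt$ consists of the probability measures $\mu$ with two properties. First, $\sum_\ell e^{-\alpha|\ell|}|\omega_\ell|_2^2<\infty$ almost surely for all $\alpha>0$. Second, given the loops outside a finite $\Lambda$, the law of the loops inside is proportional to the product of the one-site Feynman--Kac loop measures times
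$\exp\sum J_{\ell\ell'}\int\omega_\ell\omega_{\ell'}\dd\tau$, the sum being over unordered pairs meeting $\Lambda$. By \cite[Theorems 3.1 and 3.2]{KP}, $\Gt$ is non-void and its elements satisfy
\begin{equation}\label{Em}
\sup_\ell\mu\big(\exp(\varkappa|\omega_\ell|_2^2)\big)<\infty\qquad\text{for all }\varkappa>0.
\end{equation}

A measure is \emph{shift invariant} if it is invariant under all maps $\omega(\cdot)\mapsto\omega(\cdot+\tau)$. It is \emph{OS-positive} if $\mu(f\cdot\overline{f\circ\vartheta})\geq0$ for all bounded $f$ depending on the times in $[0,\beta/2]$, where $(\vartheta\omega)(\tau)=\omega(-\tau)$. Both properties are necessary for $\mu$ to give the Matsubara functions of a KMS state \cite{KL}.

\subsection{KMS states}
Let $\mathfrak C_\Lambda$ be the algebra of bounded operators on $L^2(\R^\Lambda)$, and let $\mathfrak C$ be the quasi-local algebra. If $f,g$ are eigenfunctions of $H_\Lambda$ with eigenvalues $E_f,E_g$, and $A=|f\rangle\langle g|$, we set
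\[
[H,A]=(E_f-E_g)A-\sum_{\ell\in\Lambda,\ \ell'\notin\Lambda}J_{\ell\ell'}[x_\ell,A]\,x_{\ell'}.
\]
The operators $[x_\ell,A]$ are bounded.

\begin{definition}\label{kms}
The set $\Kt$ of \emph{tempered KMS states} consists of the locally normal states $\varrho$ on $\mathfrak C$ with the following properties. First,
\begin{equation}\label{Km}
\sup_\ell\varrho\big(\exp(\varkappa x_\ell^2)\big)<\infty\qquad\text{for all }\varkappa>0.
\end{equation}
Second, $\mathfrak C$ has a unital, locally normal representation in a von Neumann algebra $\mathfrak M$ with a cyclic and separating vector $\Omega$ inducing $\varrho$. Third, if $e^{-\beta\mathcal L}$ is the modular operator of $\Omega$, then for all $A$ as above $A\Omega$ lies in the domain of $\mathcal L$ and
\begin{equation}\label{heis}
\mathcal LA\Omega=[H,A]\Omega.
\end{equation}
\end{definition}

In other words, $\varrho$ extends to a $\beta$-KMS state of a dynamics which solves the Heisenberg equations. No dynamics on $\mathfrak C$ itself is needed. As in \cite[Section 6.3.4]{BR} and \cite[Subsection 2.5]{KP}, the algebra $\mathfrak M$ is allowed to be larger than the one generated by $\mathfrak C$. This makes uniqueness statements stronger. On the other hand, all KMS states of the crystals in Theorems \ref{T1} and \ref{T2} turn out to be limits of finite-volume Gibbs states of the following kind.

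\begin{lemma}\label{lim}
Let $\varrho_j$ be Gibbs states on growing tori. Let the Hamiltonian of $\varrho_j$ be the sum of an operator of the form \eqref{H} and a bounded self-adjoint operator commuting with it. Suppose that, for large $j$, any given oscillator has the same potential and couplings as in the crystal, and is not acted upon by the bounded term. If $\sup_\ell\limsup_j\varrho_j(\exp(\varkappa x_\ell^2))<\infty$ for all $\varkappa$, then a subsequence converges, locally in norm, to an element of $\Kt$.
\end{lemma}

\begin{proof}
By the virial identity, the mean kinetic energy at $\ell$ is the mean of a fixed polynomial in the coordinates. It is therefore bounded in $j$, and the local density matrices are precompact in trace norm. Let $\varrho$ be the limit along a subsequence. It satisfies \eqref{Km}.

Let $\mathfrak a^j_t$ be the dynamics and $\|B\|_j^2=\varrho_j(B^*B)$. Each local operator is approximated in $\|\cdot\|_j$, uniformly in large $j$, by combinations of operators $A=|f\rangle\langle g|$. For these, $\|[H,A]\|_j$ is bounded. Hence the orbits of every local operator are equicontinuous in the norms $\|\cdot\|_j$.

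Let $\mathfrak B$ be the $C^*$-algebra of bounded sequences $(B_j)$ for which $t\mapsto(\mathfrak a^j_t(B_j))_j$ is continuous in the supremum norm. An ultralimit of the $\varrho_j$ is a KMS state on $\mathfrak B$. Take $\mathfrak M,\Omega$ from its GNS representation. Then $\Omega$ is separating and the dynamics is the rescaled modular group \cite[Section 5.3.1]{BR}.

For local $A$, let $A_\varepsilon\in\mathfrak B$ be the average of $(\mathfrak a_t^j(A))_j$ over a centered Gaussian $t$ of variance $\varepsilon$. By equicontinuity, $A_\varepsilon$ has a $*$-strong limit $\pi(A)\in\mathfrak M$ as $\varepsilon\to0$. The KMS condition gives $\|A'B_\delta\|_j\leq C_\delta\|B\|\,\|A'\|_j$. Thus $A_\varepsilon B_\delta$ is uniformly close to $AB$ when $\delta$ is small and $\varepsilon$ is small depending on $\delta$. So $\pi$ is a representation. It is locally normal because $\varrho$ is locally normal and $\Omega$ is separating.

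Finally, for $A=|f\rangle\langle g|$, the operator $[H,A]$ is approximated in $\|\cdot\|_j$, uniformly in large $j$, by bounded local operators. Hence the identity $\mathfrak a^j_t(A)-A=i\int_0^t\mathfrak a^j_s([H,A])\dd s$ passes to the limit on $\Omega$, which gives \eqref{heis}.
\end{proof}

\section{The Results}\label{s3}

\subsection{Inequivalence of the two descriptions}
In the next three theorems $m,a,\beta>0$ are arbitrary. The crystals depend on them.

\begin{theorem}\label{T1}
For every $d\geq3$ there is a crystal with
\[
|\Gt|=1,\qquad|\Kt|>1.
\]
One of its KMS states has a local density matrix whose integral kernel is not nonnegative. For $d\geq4$ the crystal is periodic and $\Kt$ has infinitely many extreme points.
\end{theorem}

The Feynman--Kac formula with a positive measure on boundary loops always produces nonnegative kernels. So the state just mentioned has no representation of this kind.

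\begin{theorem}\label{T2}
For every $d\geq3$ there is a crystal with
\[
|\Kt|=1,\qquad|\Gt|>1.
\]
One of its Euclidean Gibbs measures is not OS-positive. For $d\geq4$ the crystal is periodic and $\Gt$ has infinitely many extreme points.
\end{theorem}

\begin{theorem}\label{T3}
For every $d\geq5$ there are a crystal, a measure $\mu\in\Gt$ and a site $\ell$ such that $\tau\mapsto\mu(\omega_\ell(\tau))$ is not constant. In particular, $\mu$ is not shift invariant.
\end{theorem}

\subsection{A duality theorem}
A \emph{$k$-face} is a closed $k$-dimensional unit cube of the cubic lattice, and a \emph{cell} is a $d$-face. Two faces \emph{touch} if they intersect, and connectedness refers to this relation. For a set $X$ of cells, $\bar X$ is the set of cells touching a cell of $X$. Chains have coefficients in $\Z_2$ and are identified with sets of faces. Their boundary is denoted by $\partial$.

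An interaction $\Phi=\sum_X\Phi_X$ is \emph{$\eta$-small} if $X$ runs over finite connected sets of cells, $\Phi_X$ depends on the variables in $X$, and $|\Phi_X|\leq\eta^{|X|}$.

\begin{definition}
Let $1\leq D\leq d-2$. A \emph{flux gas of dimension $D$} is the classical system of $(D+1)$-chains $n$ with the formal Hamiltonian
\[
\sum_{f\in F}K_f+\sum_X\Psi_X(n),\qquad F=\partial n,
\]
where each $\Psi_X$ is invariant under the gauge transformations $n\mapsto n+\partial g$. The cycle $F$ is the \emph{flux}, and the numbers $K_f$ are the \emph{tensions}.
\end{definition}

\begin{theorem}\label{T4}
For $1\leq k\leq d-2$ and $\eta>0$ there is $K_0$ with the following property. Assign numbers $K_c\geq K_0$ to the $k$-faces $c$ and $K_b\geq K_0$ to the $(k+1)$-faces $b$, using finitely many values. Then there are a crystal and two flux gases with $\eta$-small interactions such that:
\begin{itemize}
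\item[(a)] the first gas has dimension $k$ and tensions $K_c$, and its Gibbs measures are in affine bijection with $\Kt$;
\item[(b)] the second gas lives on the dual lattice, has dimension $d-k-1$ and tensions $K_b$, and its Gibbs measures are in affine bijection with $\Gt$.
\end{itemize}
If $K_c$ and $K_b$ do not depend on $c$ and $b$, the crystal is periodic and both gases are translation invariant.
\end{theorem}

\subsection{Comments}
\begin{itemize}
\item \textbf{Theorem \ref{T1}} shows that a uniqueness theorem for $\Gt$ does not by itself exclude several quantum equilibrium states. It does not contradict any theorem of \cite{AKKR,KP}. Our crystals have large unit cells and couplings of both signs. We make no claim about ferromagnetic crystals, about $d\leq2$, or about periodic crystals in $d=3$. The additional states exhibited in the periodic examples are not periodic.

\item \textbf{Theorem \ref{T2}} shows that the reconstruction proposed in \cite{KP} cannot be carried out on all of $\Gt$. Its closest precursor is in the physics of hot gauge theories, where it was argued that the Euclidean $\Z_N$ phases and the walls between them are not states of the quantum system \cite{CDS,Ki,Sm}. Those systems have a Gauss constraint and an auxiliary temporal gauge field. Here the Hilbert space is a plain tensor product, and the loops are those of the physical coordinates.

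\item \textbf{Theorem \ref{T3}} exhibits crystalline order in imaginary time, a possibility raised by Wilczek \cite{Wi} and studied for retarded interactions in \cite{CHL}. Here it occurs for a local, time-independent Hamiltonian, along a defect of codimension two. There is no conflict with no-go theorems such as \cite{WO}, which concern quantum states. The case $d\leq4$ is not decided here.

\item \textbf{Theorem \ref{T4}} combines Wegner's duality \cite{We}, Araki's perturbation theory \cite{A1,A2}, and the polymer equations of Gruber and Kunz \cite{GK}. Averaging a perturbation over gauge orbits goes back to \cite{FNN}; see \cite{SCW,XCW} for recent applications to $\Z_2$ models. The classical phenomena in Section \ref{s6} are of a known type. Rigid flux surfaces were constructed by Borgs \cite{Bo} by Dobrushin's method \cite{Do}. Our treatment of lines is in the spirit of \cite{DS}, and \cite{HK} proves uniqueness for loop models in the opposite, dense regime. We give proofs because we need stability under arbitrary small interactions.
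\end{itemize}

\section{Construction of the Crystals}\label{s4}

Rescaling time and coordinates, we take $\beta=m=1$. The term $ax^2/2$ can be compensated in $V_\ell$, so we specify only total potentials, up to constants. From now on $y$ denotes a cell, $c$ a $k$-face and $b$ a $(k+1)$-face. We write $[u]\in\{0,1\}$ for the parity of an integer $u$.

\subsection{The ideal model}
Fix moments of inertia $I_c,I_b>0$ from a finite set, and a coupling $J>0$. A cell $y$ carries angles $\theta_{y,c}$ and $\theta_{y,b}$, one for each of its faces $c$ and $b$, with the metric $\sum I_c\,\dd\theta_{y,c}^2+\sum I_b\,\dd\theta_{y,b}^2$. Its configuration space $T_y$ is the flat torus with period lattice $2\pi\mathbb M$, where
\[
\mathbb M=\Big\{(w_c,w_b)\text{ integer}:\ w_b+\sum_{c\subset b}w_c\text{ is even for all }b\subset y\Big\}.
\]
Thus $T_y$ covers a product of circles. The deck group is generated by the involutions $S_{y,b}:\theta_{y,b}\mapsto\theta_{y,b}+2\pi$. Put $z_{y,c}=e^{i\theta_{y,c}}$ and $z_{y,b}=e^{i\theta_{y,b}}$. The motion on $T_y$ is free, and cells with a common $(d-1)$-face interact through
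\begin{equation}\label{W}
W_{yy'}=-J\sum_{c\subset y\cap y'}{\rm Re}\big(z_{y,c}\overline{z_{y',c}}\big).
\end{equation}
Let $x_y$ be the real vector formed by the $z_{y,c}$, $c\subset y$.

We use two kinds of \emph{sectors} $\sigma_y$. In the Euclidean case, $\sigma_y=(w_{y,c})_c$ lists the parities of the winding numbers of the loops $z_{y,c}$. In the quantum case, $\sigma_y=(s_{y,b})_b$, where $(-1)^{s_{y,b}}$ is the eigenvalue of $S_{y,b}$. Let $\bar\rho_y^{\sigma}$ be the measure on paths of $x_y$ obtained by inserting the indicator of the sector, or the projection onto it, into the normalized Feynman--Kac formula for an isolated cell.

Let $\lambda_I^w$ be the loop measure of a free rotor of inertia $I$, restricted to winding parity $w$. Put $\hat\lambda_I^u=\lambda_I^0+(-1)^u\lambda_I^1$. Let $h(I)$ be the ratio of the masses of $\lambda_I^1$ and $\lambda_I^0$, and let $t=(1-h)/(1+h)$. By Poisson summation $0<h<1$. Moreover, $h$ is continuous, $h(0+)=1$ and $h(\infty)=0$.

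A loop in $T_y$ projects to rotor loops with winding vector in $\mathbb M$. Inserting the projection onto $s$ allows all winding vectors, with the sign $\prod_b(-1)^{s_b(w_b+\sum_{c\subset b}w_c)}$. Integration over the angles $\theta_{y,b}$ therefore gives, up to constant factors,
\begin{equation}\label{prod}
\bar\rho_y^{w}=\prod_{b\subset y}h(I_b)^{[\sum_{c\subset b}w_c]}\bigotimes_{c\subset y}\lambda_{I_c}^{w_c},\qquad
\bar\rho_y^{s}=\prod_{b\subset y}t(I_b)^{s_b}\bigotimes_{c\subset y}\hat\lambda_{I_c}^{[\sum_{b\supset c}s_b]}.
\end{equation}

The interaction \eqref{W} only couples rotors with the same $c$. We call these $2^{d-k}$ rotors the \emph{molecule} $c$. Let $q_c$ be the joint law of their winding parities when the molecule is considered in isolation, on a product of circles. Let $\hat q_c(u)=\sum_wq_c(w)(-1)^{u\cdot w}$. By \eqref{prod}, the molecules decouple in each sector, and the sectors have the \emph{ideal weights}
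\begin{align}
&\prod_{y,b}h(I_b)^{[\sum_{c\subset b}w_{y,c}]}\ \prod_cq_c\big((w_{y,c})_y\big),\label{wE}\\
&\prod_{y,b}t(I_b)^{s_{y,b}}\ \prod_c\hat q_c\Big(\big({\textstyle\sum_{b\supset c}}s_{y,b}\big)_y\Big).\label{wK}
\end{align}

\begin{lemma}\label{mol}
As $J\to\infty$, the law $q_c$ converges to the law under which all parities are equal, and are odd with odds $h(2^{d-k}I_c)$. Consequently $\hat q_c(u)\to t(2^{d-k}I_c)^{[\sum_yu_y]}$.
\end{lemma}

\begin{proof}
A thin tube around the diagonal circle is isometric to the product of this circle and a ball, and the potential depends only on the second factor. For loops staying in the tube, all winding numbers thus equal that of a free rotor of inertia $2^{d-k}I_c$. It remains to show that the probability of leaving the tube tends to zero.

Normalize the potential to have minimum zero, and let $Z(u)$ be the partition function at inverse temperature $u$. Then $Z(1/2)\leq C$, and $Z(1)\geq e^{-C\sqrt J}$ by a trial function. Consider a path of duration $1/N$ which visits the exterior of the tube. Either it moves by half the tube radius within time $J^{-1/2}$, or it spends time $J^{-1/2}$ outside the tube of half the radius. By the Schur test, the Feynman--Kac operator of such paths has norm at most $e^{-c\sqrt J}$ for large $J$, with $c>0$ independent of $N$. By stationarity and log-convexity of $Z$, the probability in question is at most
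\[
Ne^{-c\sqrt J}Z(1-1/N)/Z(1)\leq Ne^{-c\sqrt J}\big(Ce^{C\sqrt J}\big)^{2/N}.
\]
This tends to zero if $N$ is fixed and large.
\end{proof}

We always take $J$ so large that all factors in \eqref{wK} are positive.

\subsection{Approximation by oscillators}
Embed $T_y$ in $\mathbb C^p=\R^{2p}$ by the coordinates $X_\xi=a_\xi e^{i\xi\cdot\theta}$. Here $\xi$ runs over the unit vectors $e_c,e_b$ and all vectors $\frac12(\pm e_b+\sum_{c\subset b}\pm e_c)$. These generate the dual lattice of $\mathbb M$, so the map is injective. Give the half-integer vectors a common small amplitude. Their contribution to the induced metric is diagonal, so the other amplitudes can be chosen to make the embedding isometric. The functions $z_{y,c}$ and $z_{y,b}$ extend to $\R^{2p}$ as multiples of coordinates.

Let $\mathsf G$ be the finite group generated by the shifts of single angles by $\pi$, and by those reflections of $y$ in its coordinate midplanes which preserve the moments of inertia. It acts on $\R^{2p}$ by signed permutations. It contains the deck group, and also a map sending $x_y$ to $-x_y$.

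For a deck transformation $S$, the \emph{$S$-twisted measure} of a system is its Feynman--Kac measure on paths whose final point is the $S$-image of the initial one, divided by the partition function.

\begin{lemma}\label{app}
There is a sequence of finite clusters of oscillators as in Definition \ref{crys}, with coordinates $(X,X')$, $X\in\R^{2p}$, such that:
\begin{itemize}
\item[(a)] the action of $\mathsf G$ on $X$ extends to an action by signed permutations of $(X,X')$ which preserves the Hamiltonian;
\item[(b)] for all $S$ and $\varkappa$, the $X$-marginal of the $S$-twisted measure, multiplied by $\exp(\varkappa|X|_2^2)$, converges weakly on $C([0,1],\R^{2p})$ to the corresponding measure of the free motion on $T_y$.
\end{itemize}
\end{lemma}

\begin{proof}
The convergence in (b) is metrizable, so we may use iterated limits.

\emph{Hard walls.} Write $X_\xi=r_\xi e^{i\alpha_\xi}$. Then $T_y$ is a subtorus of the flat torus $\{r=a\}$. Let $U$ be the set where $|r_\xi-a_\xi|\leq\varepsilon_1$ for all $\xi$ and $\alpha$ is within distance $\varepsilon_2$ of $T_y$. Consider Brownian paths confined to $U$. The twist acts on the angles only. Given the radial loops, the angles are Brownian with variances $\int r_\xi^{-2}\dd\tau$. As $\varepsilon_1\to0$, these converge to $\tau a_\xi^{-2}$ uniformly in the radial loops. We obtain Brownian paths on the flat torus confined to the $\varepsilon_2$-tube, since paths touching its boundary without crossing it form a null set. The tube is isometric to the product of $T_y$ and a ball, and the twist acts on the first factor. Letting $\varepsilon_2\to0$ gives the free motion on $T_y$.

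\emph{Soft walls.} Let $U\subset(-R,R)^{2p}$. Replace the confinement by the potential $\sum_j(X_j/R)^{2N}+P_N(X)$. Here $P_N\geq0$ is a $\mathsf G$-invariant trigonometric polynomial within $1/N$ of $N\,{\rm dist}(X,U)$ on $[-R,R]^{2p}$. These potentials tend to $0$ on $U$ and to $\infty$ elsewhere, and they have a common quartic lower bound. Dominated convergence applies as $N\to\infty$.

\emph{Bilinear couplings.} Write $P_N={\rm const}+\sum_i\gamma_i\cos(u_i\cdot X+\phi_i)$ with $\gamma_i\geq0$. By averaging over $\mathsf G$, arrange that $\mathsf G$ permutes the list of terms. Replace the $i$th term by a new oscillator $X'_i$ with the energy
\[
\gamma_i\cos(X'_i/\varepsilon+\phi_i)+(X_i')^4+\lambda(X_i'-\varepsilon u_i\cdot X)^2.
\]
Now all couplings are bilinear and (a) holds.

Compare with the Gaussian system with potential $|X|^2+|X'|^2+\lambda\sum_i(X_i'-\varepsilon u_i\cdot X)^2$. The density relative to it is continuous and independent of $\lambda$. It is bounded uniformly in $\varepsilon$, even after multiplication by $\exp(\varkappa|X|_2^2)$. The Gaussian system splits along the $\mathsf G$-invariant subspace $\{X_i'=\varepsilon u_i\cdot X\}$ and its orthogonal complement. As $\lambda\to\infty$, all frequencies in the complement diverge. Its paths then concentrate at zero, and the ratio of its twisted and untwisted traces tends to one. On the subspace, parametrized by $X$, the mass matrix is $1+O(\varepsilon^2)$. As $\varepsilon\to0$, we recover the soft-wall system.

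\emph{Polynomials.} Finally, approximate each function $1+\cos(x/\varepsilon+\phi_i)$ locally uniformly by squares of polynomials, using the same polynomial along each $\mathsf G$-orbit. Dominated convergence applies again.
\end{proof}

Place the cluster of each cell $y$ in the corresponding block of a partition of $\Z^d$ into large equal cubes, using identical clusters for cells with identical parameters. Fill the spare sites with uncoupled quartic oscillators, and couple the clusters by \eqref{W}. The result is a crystal. We call the index of the sequence in Lemma \ref{app} its \emph{accuracy}.

The involutions $S_{y,b}$ commute exactly with the Hamiltonian of this crystal. Its loops $z_{y,c}$ avoid zero almost surely, since points are polar for planar Brownian motion. So both kinds of sectors are still defined. Let $\rho_y^\sigma$ be the analogue of $\bar\rho_y^\sigma$, and put $\rho_y=\sum_\sigma\rho^\sigma_y$. Winding numbers are continuous at the ideal loops, and the sector projections are combinations of deck transformations. Hence $\rho^\sigma_y\to\bar\rho_y^\sigma$ in the sense of Lemma \ref{app}(b).

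\section{Proof of Theorem \ref{T4}}\label{s5}

We treat $\mu\in\Gt$ and $\varrho\in\Kt$ together. The arguments also apply on a torus of cells. For a finite set $X$ of cells, $W_X$ is the sum of the terms \eqref{W} meeting $X$. Let $X^+$ be the set of cells outside $X$ coupled to $X$, and put $Q_X=\sum_{y\in X}|x_y|^2$.

\subsection{Perturbed functionals}
Let $\mathcal Q$ be the space of continuous complex functions $Q(\tau,x)$, $\tau\in[0,1]$, which depend on the $x_y$ in some finite $X$ and obey $|Q|\leq C(1+Q_X)$. We call $Q$ \emph{static} if it is real and independent of $\tau$. The function obtained by substituting a path $\omega(\tau)$ for $x_y$ is denoted by $Q^\omega$. The same notation is used for several cells.

An \emph{elementary observable} $A$ of a cell is, in the Euclidean case, a bounded function of the loops of its cluster. In the quantum case it is a sector projection, a bounded multiplication operator, or an operator $|f\rangle\langle g|$ with $f,g$ continuous and compactly supported. Inserting $A$ into the normalized Feynman--Kac formula of the isolated cluster gives a finite complex measure $\rho_y^A$ on paths of $x_y$. It integrates $\exp(\varkappa|\omega|_2^2)$ for all $\varkappa$.

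\begin{lemma}\label{pert}
To each element of $\Gt$ or $\Kt$ one can associate bounded functionals $E[Q]$, $Q\in\mathcal Q$, such that $E[0]$ is the given state and the following holds.
\begin{itemize}
\item[(a)] $E[Q]$ is entire on finite-dimensional subspaces of $\mathcal Q$. For static $Q$ it is positive, and $p(Q)=\log E[Q](1)$ is convex.
\item[(b)] If ${\rm Re}\,Q(\tau,x)\leq g(\tau)+Q_0(x)$ with $Q_0$ static, then
$\|E[Q]\|\leq\exp\big(\int g\,\dd\tau+p(Q_0)\big)$.
\item[(c)] Let $y\in X$, let $A$ be elementary at $y$, and let $B$ be a local observable of the other cells. Then, with $\omega$ substituted for $x_y$,
\[
E[W_X+Q](AB)=\int\rho_y^A(\dd\omega)\,E[W_X+Q^\omega](B).
\]
\end{itemize}
Moreover, $\sup_yp(|x_y|^2)<\infty$.
\end{lemma}

\begin{proof}
It suffices to prove (c) for $X=\{y\}$, since $W_X-W_{\{y\}}$ does not involve $x_y$. In the Euclidean case put $E[Q](B)=\mu\big(B\exp\int Q(\tau,x(\tau))\dd\tau\big)$. All claims follow from \eqref{Em} and the DLR equation.

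\emph{Bounded perturbations.} Let $\psi$ be a positive normal functional on $\mathfrak M$, with density $\mathsf h$ in Haagerup's space $L^1(\mathfrak M)$, see \cite{Hi}. For norm-continuous $Q(\tau)\in\mathfrak M$, let $\psi[Q]$ have the density
\begin{equation}\label{dyson}
\sum_{j\geq0}\ \int_{0<\tau_1<\dots<\tau_j<1}\mathsf h^{\tau_1}Q(\tau_1)\mathsf h^{\tau_2-\tau_1}\cdots Q(\tau_j)\mathsf h^{1-\tau_j}\dd\tau.
\end{equation}
By H\"older's inequality, $\|\psi[Q]\|\leq\psi(1)\exp\int\|Q\|\dd\tau$. The functional is entire in $Q$ and norm continuous in $\psi$.

For self-adjoint $Q_0\in\mathfrak M$, the functional $\varrho[Q_0]$ is Araki's perturbation of $\varrho$. We use the following facts about it \cite{A1,A2,DJP}. It is given by a cyclic and separating vector with the same modular conjugation $\mathcal J$ as $\Omega$, and with $\mathcal L$ replaced by $\mathcal L-Q_0+\mathcal JQ_0\mathcal J$. The chain rule $(\varrho[Q_0])[Q]=\varrho[Q_0+Q]$ holds. The function $\log\varrho[Q_0](1)$ is convex, and
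\begin{equation}\label{GT}
\varrho[Q_0](1)\leq\varrho(e^{Q_0}).
\end{equation}
To obtain (b) for bounded $Q,Q_0$, apply the H\"older bound to $\varrho[Q_0]$ and the perturbation $Q-Q_0+\lambda$. Then divide by $e^\lambda$ and let $\lambda\to\infty$.

\emph{Unbounded perturbations.} Let bounded $Q_j$ converge locally uniformly to $Q$, with a common bound $C(1+Q_X)$. By (b), \eqref{GT} and \eqref{Km},
\[
\limsup_{i,j\to\infty}\ \sup_{|\zeta|\leq R}\big\|\varrho[Q_i+\zeta(Q_j-Q_i)]\big\|\leq\varrho\big(e^{C(1+Q_X)}\big)
\]
for every $R$. By Cauchy's estimate, $\varrho[Q_j]$ converges in norm. Its limit $E[Q]$ is continuous under the same kind of convergence. Taking for $Q_j$ the function $Q$ with all coordinates truncated at $\pm j$, we get (a) and (b). The last claim follows from \eqref{GT}.

\emph{Factorization.} Write $W=W_{\{y\}}$, and let $W_j$ be its truncations. Let $\Omega_j$ and $\mathcal L_j$ be the vector and the generator belonging to $\varrho[W_j]$. For $G\geq0$ and $R>0$, convexity and \eqref{GT} give $R\,\varrho[W_j](G)\leq\varrho(e^{W_j+RG})$. Hence $\|x_\ell\Omega_j\|$ is bounded in $j$. If $x^{(j)}_\ell$ is the truncated coordinate, the same inequality with large $R$ shows that $\|(x_\ell-x_\ell^{(j)})\Omega_j\|\to0$.

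Let $A=|f\rangle\langle g|$ for eigenfunctions $f,g$ of the cluster $y$, and put $\epsilon=E_f-E_g$. The relation $\mathcal LA=A\mathcal L+[H,A]$, and the same relation for $A^*$, hold by \eqref{heis} on the vectors $B'\Omega$ with $B'\in\mathfrak M'$ entire. These vectors form a core. Taking adjoints, the relation extends to every vector in the domains of $\mathcal L$ and of the $x_{\ell'}$ involved, in particular to $\Omega_j$. Since $\mathcal L_j\Omega_j=0$,
\[
(\mathcal L_j-\epsilon)A\Omega_j=[W-W_j,A]\Omega_j\to0.
\]
The same argument for $A^*$ shows that $(\mathcal L_j-\epsilon)\mathcal JA^*\Omega_j\to0$.

Now $\mathcal JA^*\Omega_j=e^{-\mathcal L_j/2}A\Omega_j$. Applying the bounded Lipschitz function $(1+e^{-\mathcal L_j/2})^{-1}$ of $\mathcal L_j$ to $A\Omega_j+\mathcal JA^*\Omega_j$, we find
\[
\mathcal JA^*\Omega_j-e^{-\epsilon/2}A\Omega_j\to0.
\]
Use this for $A$ and $A^*$, and recall that $\mathcal JA\mathcal J\in\mathfrak M'$. It follows that $\psi=E[W]$ satisfies $\psi(AB)=e^{-\epsilon}\psi(BA)$ for all $B\in\mathfrak M$. Therefore $\psi$ is the tensor product of the Gibbs state of the isolated cluster and a functional on the relative commutant.

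For truncated $Q$ we have $E[W+Q]=\psi[Q]$, by the chain rule and continuity in $\psi$. Such a $Q$ is a uniform limit of sums of products of a function of $x_y$ and a function of the other variables. The Feynman--Kac formula in the first factor, applied to each term of \eqref{dyson}, gives (c). The truncation is removed by dominated convergence, using (b).
\end{proof}

\subsection{An a priori estimate}
In the next two subsections, constants may depend on $d$, $J$ and the moments of inertia, but not on the accuracy. For complex continuous paths $\omega=(\omega_y)_{y\in X}$, put
\[
G_X(\omega)=E[W_X-W_X^\omega].
\]

\begin{lemma}\label{apr}
There are $C$ and $\varkappa$ such that
$\|G_X(\omega)\|\leq C^{|X|}\exp\big(\varkappa\sum_{y\in X}|\omega_y|_2^2\big)$ for all $X$, $\omega$ and all states.
\end{lemma}

\begin{proof}
Let $y\in X$. Let $R_0,R_1$ be static, with $R_0$ independent of $x_y$ and $R_1$ linear in $x_y$. Since $\rho_y$ is even, Lemma \ref{pert}(c) gives $p(W_X+R_0+R_1)=p(W_X+R_0-R_1)$. By convexity, this is at least $p(W_X+R_0)$. Start from $Q_0=W_X+(Q_0-W_X)$ and delete the terms of $-W_X$ cell by cell. We obtain $p(W_X+Q_0)\leq p(Q_0)$ for static $Q_0$ not involving $X$.

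For $0<\delta\leq1$ we have $|W_X^\omega|\leq(\varkappa/\delta)\sum_{y\in X}|\omega_y(\tau)|^2+\delta Q_{X^+}$, with $\varkappa$ depending on $d$ and $J$. Hence
\begin{equation}\label{Gb}
\|G_X(\omega)\|\leq\exp\Big(\frac\varkappa\delta\sum_{y\in X}|\omega_y|_2^2+p(\delta Q_{X^+})\Big).
\end{equation}
Put $M(u)=\max_y\log\int\exp(u|\omega|_2^2)\rho_y(\dd\omega)$. Applying Lemma \ref{pert}(c) at all cells of $X$, we get
\[
p(Q_X)\leq|X|\,M(1+\varkappa/\delta)+p(\delta Q_{X^+}).
\]

For a fixed crystal, $M(u)=O(u^2)$, since the potentials grow at least quartically. The choice $\delta=1/|X^+|$ and convexity give the rough bound $p(Q_X)=O(|X|^3)$, with a constant depending on the crystal and the state.

Now take $\delta=1/(4d)$, use $p(\delta Q)\leq\delta p(Q)$, and iterate. The $j$th set in the iteration has at most $|X|\min\{(2d)^j,(2j+1)^d\}$ cells. The remainder vanishes by the rough bound, so $p(Q_X)\leq2|X|M(1+4d\varkappa)$. By Lemma \ref{app}, this is bounded by $C|X|$ uniformly in the accuracy. Insert it into \eqref{Gb} with $\delta=1$.
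\end{proof}

\subsection{Reduction to sectors}
We recall the basic polymer estimate \cite{KoP}. Give finite connected sets $Y$ of cells real weights bounded in modulus by $\eta^{|Y|}$. Let $\Xi(\Lambda)$ be the partition function of families of pairwise non-touching sets in $\Lambda$. For small $\eta$,
\begin{equation}\label{cl}
\log\Xi(\Lambda)=-\sum_{X\subset\Lambda}\Phi_X,\qquad|\Phi_X|\leq(C\eta)^{|X|},
\end{equation}
where $X$ is connected and $\Phi_X$ is determined by the weights of subsets of $X$.

For a measure $\rho$ on paths of $x_y$, let $\|\rho\|$ be the supremum of $|\rho(f)|$ over functions $f$ of complex continuous paths which are entire on finite-dimensional subspaces and bounded by $\exp(\varkappa|\omega|_2^2)$. By Cauchy's estimate, these functions are uniformly Lipschitz on bounded sets. So by Lemma \ref{app},
\[
\delta:=\max_{y,\sigma}\|\rho^\sigma_y-\bar\rho_y^\sigma\|
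\]
tends to zero as the accuracy grows.

\begin{lemma}\label{sec}
Let $\eta>0$. For high accuracy there is an $\eta$-small interaction $\Phi(\sigma)$ with the following property. The map sending a state to the law $\mathsf m$ of its sectors is an affine bijection from $\Gt$, respectively $\Kt$, onto the Gibbs measures for the weight \eqref{wE}, respectively \eqref{wK}, multiplied by $e^{-\Phi}$. Furthermore, for a box $\Delta$ and elementary $A_y$,
\begin{equation}\label{obs}
\Big|E[0]\Big(\prod_{y\in\Delta}A_y\Big)\Big|\leq C^{|\Delta|}\prod_{y\in\Delta}\|\rho_y^{A_y}\|.
\end{equation}
On a torus, \eqref{obs} remains valid if the state is reweighted by a positive function of the sectors outside $\Delta$.
\end{lemma}

\begin{proof}
\emph{Replacing cells by ideal ones.} For disjoint finite $X,Y$, define a signed measure $Z(X,Y)$ on sector configurations as follows. Its integral of a function $B$ of the sectors outside $X\cup Y$, over the event that the sectors in $X\cup Y$ take given values, is
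\[
\int\prod_{y\in X}\bar\rho_y^{\sigma_y}(\dd\omega_y)\prod_{y\in Y}(\rho_y^{\sigma_y}-\bar\rho_y^{\sigma_y})(\dd\omega_y)\ G_{X\cup Y}(\omega)(B).
\]
Write $Z(X)=Z(X,\emptyset)$, so that $Z(\emptyset)=\mathsf m$. Integrating one path at a time and using Lemma \ref{apr}, we bound the total variation:
\begin{equation}\label{Zb}
\|Z(X,Y)\|\leq C^{|X|+|Y|}\delta^{|Y|}.
\end{equation}
For $y\notin X\cup Y$, Lemma \ref{pert}(c) gives
\begin{equation}\label{split}
Z(X,Y)=Z(X\cup\{y\},Y)+Z(X,Y\cup\{y\}).
\end{equation}

Suppose that $\bar Y\subset X\cup Y$. Every molecule meeting $Y$ then lies in $X\cup Y$. Its paths enter $G_{X\cup Y}$ only through its own Boltzmann factor. Since the ideal measures \eqref{prod} are products, these molecules can be integrated out separately:
\[
Z(X,Y)=v_\sigma(Y)Z(X\cup Y),\qquad|v_\sigma(Y)|\leq(C\delta)^{|Y|}.
\]
Here $v_\sigma(Y)$ is the ratio of two integrals over those molecules, with $\rho-\bar\rho$ and with $\bar\rho$ on $Y$. The denominator is a product of $O(|Y|)$ positive ideal factors. The ratio is independent of the state and depends only on the sectors in $\bar Y$.

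\emph{The polymer equations.} Apply \eqref{split} to $Z(X)$ at a cell $y\notin X$. In the second term, keep applying it at undecided cells touching the current set $Y$. Stop when no such cell remains, or when $|Y|=j$. By \eqref{Zb}, the terms stopped for the second reason have total norm at most $C^{|X|}(C\delta)^j$. Letting $j\to\infty$ yields
\begin{equation}\label{KS}
Z(X\cup\{y\})=Z(X)-\sum_{Y\ni y,\ Y\cap X=\emptyset}v_\sigma(Y)Z(X\cup\bar Y),
\end{equation}
where $Y$ is connected.

Fix $C_1\geq4$ exceeding the constant in \eqref{Zb}. For small $\delta$ and given $Z(\emptyset)$, the system \eqref{KS} is a contraction in the norm $\sup_XC_1^{-|X|}\|Z(X)\|$, since
\[
C_1^{-1}+\sum_{Y\ni y}(C\delta)^{|Y|}C_1^{3^d|Y|}<1.
\]
Define $\Phi$ by \eqref{cl} with the weights $v_\sigma$. The functions
\[
r_\sigma(X)=\lim_\Lambda\frac{\Xi(\Lambda\setminus X)}{\Xi(\Lambda)}=\exp\sum_{X'\cap X\neq\emptyset}\Phi_{X'}(\sigma)\leq2^{|X|}
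\]
solve the same system. Therefore $Z(X)=r_\sigma(X)\,\mathsf m$.

If $X$ contains all cells touching $y$, then $Z(X)$ depends on $\sigma_y$ only through the ideal weight. Hence $\mathsf m$ has the asserted conditional probabilities. The term $\Phi_X$ depends on the sectors in $\bar X$. After regrouping, $\Phi$ is $\eta$-small if $\delta$ is small.

\emph{Injectivity.} Repeat the expansion starting from $Y=\Delta$. At $y\in\Delta$, use the measure $\rho_y^{A_y}$ for one fixed value of $\sigma_y$, and zero for the other values. With the correspondingly modified weights $v^A_\sigma$, we get
\[
E[0]\Big(\prod_{y\in\Delta}A_y\Big)=\int\sum_{Y\supset\Delta}v^A_\sigma(Y)\,r_\sigma(\bar Y)\ \mathsf m(\dd\sigma).
\]
Thus $\mathsf m$ determines the state, and \eqref{obs} holds. A function of the sectors outside $\Delta$ can be inserted on both sides, which proves the statement on reweighting.

\emph{Surjectivity.} Let $\mathsf m$ be a Gibbs measure, and take a box $\Lambda$ in a much larger torus. Reweight the Gibbs state of the torus by a positive function of the sectors outside $\Lambda$, so that their law becomes the marginal of $\mathsf m$. In the quantum case this adds to the Hamiltonian a bounded operator commuting with it. As the torus grows, the conditional law of the sectors in $\Lambda$ converges uniformly to that under $\mathsf m$. Letting $\Lambda$ grow slowly, we obtain states whose sector laws tend to $\mathsf m$.

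In the Euclidean case, \eqref{obs} dominates each local marginal by a fixed finite measure. A subsequence therefore converges on all local events. The limit solves the DLR equation and has bounded second moments, so it belongs to $\Gt$. In the quantum case, \eqref{obs} for $A_y=\min\{\exp(\varkappa'x_\ell^2),R\}$, with $R\to\infty$, verifies the hypothesis of Lemma \ref{lim}.
\end{proof}

\subsection{Reduction to flux gases}

\begin{lemma}\label{sum}
Let each cell carry finite-valued variables $(n_y,u_y)$, with the formal weight
\[
\exp\Big(-H_0(n)-\Phi(n,u)-\sum_yU_y(n,u)\Big)\prod_y\pi_y(u_y|n_y).
\]
Here $H_0$ has finite range, $\Phi$ is $\eta$-small, and the $\pi_y(\cdot|n_y)$ are strictly positive probabilities. The function $U_y$ depends on the cells touching $y$, vanishes if $u=0$ there, and satisfies $|U_y|\leq B$. Assume that $B=0$, or that $\pi_y(u_y\neq0|n_y)\leq\eta$ always.

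For small $\eta$, forgetting $u$ is an affine bijection from the Gibbs measures of this system onto those of $H_0+\Psi$. The interaction $\Psi$ is $\eta'$-small, where $\eta'$ depends only on $\eta,B,d$ and tends to zero with $\eta$.
\end{lemma}

\begin{proof}
Given $n$, the variables $u$ satisfy Dobrushin's uniqueness condition \cite[Chapter 8]{Ge}. Indeed, $\Phi$ has small total influence, and if $B>0$, all one-site conditional probabilities of $u_y\neq0$ are $O(\eta)$. Let $\mu_n$ be the unique conditional Gibbs measure.

Expand the conditional partition function in the factors $e^{-\Phi_X}-1$ and $e^{-U_y}-1$. A product of $j$ factors of the second type vanishes unless $u\neq0$ in each of at least $j/5^d$ disjoint neighborhoods. So \eqref{cl} applies and defines $\Psi$.

Let $n'$ be a local modification of $n$, and let $R(n,u)$ be the ratio of the weights of $(n',u)$ and $(n,u)$. Then $\mu_n(R)$ is the limit of the ratios of finite-volume partition functions, that is, the Boltzmann ratio for $H_0+\Psi$. By uniqueness, $\mu_{n'}=R\mu_n/\mu_n(R)$. Hence the joint Gibbs measures are exactly the measures $\mathsf m(\dd n)\mu_n(\dd u)$ with $\mathsf m$ Gibbs for $H_0+\Psi$.
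\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose the moments of inertia so that
\[
K_b=-2^{d-k-1}\log h(I_b),\qquad K_c=-\log t(2^{d-k}I_c).
\]
If $K_0$ is large, then $t(I_b)$ and $h(2^{d-k}I_c)$ are close to one. Next take $J$ large, and finally take the accuracy high. Attach each face $f$ to the cell $y(f)$ with the same lowest corner. We start from Lemma \ref{sec}.

In the quantum case put $n_b=[\sum_ys_{y,b}]$. Let $u$ consist of the $s_{y,b}$ with $y\neq y(b)$. By Lemma \ref{mol}, the weight \eqref{wK} equals $\exp(-\sum_{c\in\partial n}K_c)$ up to a small interaction. Sum out $u$ by Lemma \ref{sum} with $B=0$.

In the Euclidean case put $n_c=w_{y(c),c}$ and $u_c=([w_{y,c}-n_c])_y$. Write $q_c=q_c(n_c)\,\pi(u_c|n_c)$. By Lemma \ref{mol}, the first factor is almost constant, and $\pi(u_c\neq0|n_c)\to0$ as $J\to\infty$. Each $b$ lies in $2^{d-k-1}$ cells. So the first product in \eqref{wE} is
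\[
\exp\Big(-\sum_bK_b\big[{\textstyle\sum_{c\subset b}}n_c\big]-\sum_yU_y\Big),
\]
with $U_y$ as in Lemma \ref{sum} and $B$ independent of $J$. Sum out $u$, counting the factors $q_c(n_c)$ as part of $H_0$. Afterwards include them in the small interaction. On the dual lattice, $n$ is a $(d-k)$-chain, and $[\sum_{c\subset b}n_c]$ is the coefficient of $\partial n$ at the face dual to $b$.

In both cases we have reached a Hamiltonian $\sum_{f\in\partial n}K_f+\Phi(n)$ with $\Phi$ as small as we wish. Adjoin an independent, uniformly distributed chain $g$ of one dimension higher, and change variables to $n'=n+\partial g$. Both steps induce affine bijections of Gibbs measures. Now sum out $g$ by Lemma \ref{sum} with $B=0$. Each polymer weight is the average over $g$ of a function of $n'+\partial g$. It is therefore gauge invariant, and so is each $\Psi_X$. If the tensions are constant, all steps commute with translations.
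\end{proof}

The last step does not change the flux. So under the two bijections the flux has the law of the following observables:
\begin{align}
(-1)^{F_c}&=\prod_{y\supset b\supset c}S_{y,b}&&\text{(quantum case)},\label{Fq}\\
F_b&=\text{winding parity of }\prod_{c\subset b}z_{y(c),c}&&\text{(Euclidean case)}.\label{Fe}
\end{align}

\section{Gibbs Measures of Flux Gases}\label{s6}

In this section $\eta$ is small and all tensions are large, depending on $d$ only. Constants depend only on $d$. The letter $\varepsilon$ denotes quantities tending to zero as $\eta\to0$ and $\min K_f\to\infty$. We write $B_R=[-R,R]^d$.

\subsection{Removing the finite components}
Let $B(X)$ be the smallest box containing $X$, enlarged by one in all directions. Then $\Psi_X$ depends only on $F\cap B(X)$. Indeed, two chains with the same flux in $B(X)$ differ there by a cycle relative to the boundary of the box. Since $D+1<d$, the relative homology vanishes, and the difference is a gauge transformation on $X$.

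It follows that adding a finite cycle $\gamma$ to $F$ changes $\Psi$ by at most $\varepsilon|\gamma|$. Every finite cycle in a box bounds a chain in that box, so this is an admissible local modification. In particular, Peierls' argument shows that a given face lies in a finite component of $F$ with probability at most $\varepsilon$. Gibbs measures are gauge invariant, and hence are determined by the law of $F$.

Fix a box $\Lambda$ and a boundary condition. Let $\Gamma$ be the union of the components of $F$ which are not contained in $\Lambda$.

\begin{lemma}\label{gam}
The law of $\Gamma$ is proportional to
\begin{equation}\label{Gw}
\exp\Big(-\sum_{f\in\Gamma\cap\Lambda}K_f-\sum_B\Theta_B(\Gamma)\Big),
\end{equation}
where $B$ runs over boxes meeting $\Lambda$. The function $\Theta_B$ depends only on $(\Gamma\cap B,\Lambda\cap B)$, vanishes if $\Gamma\cap B=\emptyset$, and is bounded by $\varepsilon^{{\rm diam}B}$.

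For a local flux event $A$, the conditional probability of $A$ given $\Gamma$ is a sum over boxes $B$ containing the support of $A$. The summands depend on $(\Gamma\cap B,\Lambda\cap B)$ and are bounded by $C_A\varepsilon^{{\rm diam}B}$. For a translation invariant gas, all these functions are translation covariant.
\end{lemma}

\begin{proof}
Given $\Gamma$, sum over the other components $\gamma$, and expand in the factors $e^{-\Psi_X}-1$ with $B(X)$ meeting $\Lambda$. Call the $\gamma$'s and the $X$'s objects. A component $\gamma$ does not affect $\Psi_X$ if it misses $B(X)$. Nor does it if $B(\gamma)$ misses $X$, since $\gamma$ bounds a chain in $B(\gamma)$.

Call two objects near if their distance is at most $C$ times the smaller of their sizes. The weight of a family of objects then factorizes over its classes connected by nearness. An object of size $j$ contributes at most $\varepsilon^j$. At most $iC^j$ objects of size $j$ are near a given object of size $i$. Thus the criterion of \cite{KoP} holds for the classes, and the clusters of total size $j$ meeting a given point contribute at most $\varepsilon^j$ to the logarithm of the partition function.

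Such a cluster has diameter $O(j)$. Group the clusters by the smallest box containing the enlarged boxes of their objects, and subtract the values at $\Gamma=\emptyset$. This gives \eqref{Gw}. For the second claim, add $\zeta\mathbb I_A$ to $\Psi$, with $|\zeta|$ small, and apply Cauchy's estimate at $\zeta=0$.
\end{proof}

If $F$ has only finite components, then $\Gamma$ recedes to infinity as $\Lambda$ grows. So Lemma \ref{gam} implies:
\begin{equation}\label{crit}
\text{at most one Gibbs measure has only finite flux components.}
\end{equation}

\subsection{Lines}

\begin{proposition}\label{line3}
Let $d=3$ and $D=1$. Let the tension be $K$ on the edges whose endpoints have the same supremum norm, and $20K$ on the others. Then the Gibbs measure is unique.
\end{proposition}

\begin{proof}
Suppose that an infinite component meets $B_{R/2}$. Since $F$ is an even graph, it contains a trail in $B_R$ which visits $B_{R/2}$ and has both ends on the boundary of $B_R$. Let $j$ be its length. At least $R$ of its edges have tension $20K$.

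Join its ends by a path of length at most $10R$ on the boundary of $B_R$. Adding the resulting cycle to $F$ lowers the energy by at least $(K-1)j$. So such a trail exists with probability at most $CR^2\sum_{j\geq R}6^je^{-(K-1)j}$. This tends to zero, and \eqref{crit} applies.
\end{proof}

\begin{proposition}\label{line}
For $d\geq4$, a translation invariant gas of dimension $D=1$ with constant tension $K$ has a unique Gibbs measure.
\end{proposition}

\begin{proof}
Let $\mathsf m$ be a Gibbs measure and $\Lambda=B_{10R}$.

\emph{Step 1: $|\Gamma\cap B_{3R}|\leq CR$ with probability tending to one.} Contract the exterior of $B_{5R}$ to a vertex and take an Euler tour of $\Gamma$. It splits into edge-disjoint trails with both ends outside $B_{5R}$. Cut those which meet $B_{3R}$ into pieces of length between $R$ and $2R$.

If the number of pieces exceeds a suitable constant, the pigeonhole principle gives two pieces whose starting points, and also whose endpoints, are within lattice distance $R/4$. Let $j$ be their total length. Close them to a cycle by two paths of total length at most $R/2$. Adding this cycle lowers the energy by at least $Kj/2$. So such a pair exists with probability at most $CR^{2d}\sum_{j\geq2R}j(2d)^je^{-Kj/2}$, which tends to zero.

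\emph{Step 2: a local shift.} Put $N_r(\Gamma)=\sum_{e\in\Gamma}\exp(-{\rm dist}(e,\partial B_r))$. By Step 1 and averaging over $r$, for large $R$ there is a deterministic $r\in[R,2R]$ such that $N_r\leq C$ with probability at least $3/4$. Let $\Gamma$ satisfy this bound. Let $T$ be the translation by a unit vector.

Write $\Gamma_1=\Gamma\cap B_r$ and $\Gamma_2=\Gamma\setminus\Gamma_1$. Let $\Gamma^*$ be the union of $T\Gamma_1$, $\Gamma_2$, and the edges $\{x,Tx\}$ for all vertices $x$ common to $\Gamma_1$ and $\Gamma_2$. All components of $\Gamma^*$ leave $\Lambda$. The cycle
\[
T\Gamma_1+\Gamma_2+\sum_{x\in\partial\Gamma_1}\{x,Tx\}
\]
is obtained from $\Gamma^*$ by deleting a bounded number of edges near $\partial B_r$.

We restore the lost connections. For each deleted edge in turn, choose a cell containing it. Since $d\geq4$, the graph of the cell is $4$-edge-connected. By the Nash-Williams--Tutte theorem, it has two edge-disjoint spanning trees. Replace the current edges in the cell by the first tree, together with the subset of the second tree which restores all vertex parities. This connects all vertices of the cell and destroys no connection between vertices.

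The result is a cycle $\Gamma'$ all of whose components leave $\Lambda$. Away from a shell of bounded width around $\partial B_r$, it equals $T\Gamma$ inside and $\Gamma$ outside. Both $\Gamma$ and $\Gamma'$ have boundedly many edges near the shell, and those of $\Gamma$ lie within bounded distance of those of $\Gamma'$. So the map $\Gamma\mapsto\Gamma'$ has bounded multiplicity.

The logarithm of the weight \eqref{Gw} changes by a bounded amount. Indeed, boxes inside the shell correspond under $T$, boxes outside it are unaffected, and boxes meeting it contribute $O(N_r)$.

\emph{Step 3.} Let $A$ be a local flux event with $\mathsf m(A)\geq3/4$. With probability at least $1/4$, we have both $N_r\leq C$ and $\mathsf m(A|\Gamma)\geq1/2$. For large $R$, Lemma \ref{gam} then gives $\mathsf m(TA|\Gamma')\geq1/3$. By Step 2, $\mathsf m(TA)\geq c$ with $c>0$ independent of $A$.

Thus $\mathsf m$ and its translate are not mutually singular. If $\mathsf m$ is extreme, they coincide. Hence all Gibbs measures are translation invariant. By Step 1, the infinite components have density zero, so they are absent. Now apply \eqref{crit}.
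\end{proof}

\subsection{Defects of codimension two}
Let $D=d-2$, and let $P$ be the set of $D$-faces of the plane $\{0\}\times\R^D$. We call the first two coordinates the \emph{height}. We project along them onto the \emph{base} $\R^D$, and call a face \emph{horizontal} if it is parallel to $P$.

\begin{proposition}\label{surf}
For $d\geq4$, a translation invariant gas of dimension $D=d-2$ with constant tension $K$ has a Gibbs measure under which a horizontal face lies in $F$ with probability at least $1-\varepsilon$ if it belongs to $P$, and at most $\varepsilon$ otherwise. The gas has infinitely many extreme Gibbs measures.
\end{proposition}

\begin{proof}
We adapt the method of \cite{Do}. Impose $F=P$ outside $\Lambda=[-M,M]^2\times\Lambda_0$, where $\Lambda_0$ is a box in the base. Since $D\geq2$, the set $\Gamma$ is connected. The weights \eqref{Gw} have a summable majorant independent of $M$, so we may let $M\to\infty$.

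Share each $\Theta_B$ equally among the faces of $\Gamma\cap B$. This gives $\sum_B\Theta_B=\sum_{f\in\Gamma}g(f,\Gamma)$ with $|g|\leq\varepsilon$. Two values of $g$ differ by at most $\varepsilon e^{-r}$ if the configurations within distance $r$ of the two faces agree after a shift of height.

\emph{Walls.} For a closed unit cube $x$ of the base, let $N(x)$ be the number of faces of $\Gamma$ projecting into $x$. The number of horizontal ones is odd, because the projection of the finite cycle $\Gamma+P$ vanishes. Call $x$ regular if $N(x)=1$. By the cycle condition, regular cubes with a common facet have the same height. A \emph{wall} is a connected component $S$ of the set of nonregular cubes.

Split the complement of $S$ into classes connected through facets. In each class, the cubes touching $S$ are connected through facets \cite{Ti}. They are regular, so they have a common height. To \emph{remove} $S$, shift the part of $\Gamma$ over each bounded class so that this height agrees with that of the unbounded class. Then fill $S$ with horizontal faces at that height.

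The result is flat over $S$ and the cubes touching it. Around every vertex of the base not lying in $S$, it is a shift of $\Gamma$. So it is again a connected cycle equal to $P$ outside $\Lambda$, and its other walls are unchanged up to shifts.

The \emph{shape} of $S$ is the set of faces of $\Gamma$ over $S$ and the cubes touching it, modulo shifts of height. It is connected, since any excursion of a path in $\Gamma$ into one class can be replaced by a path along the flat border of that class. The shape and the result of the removal determine $\Gamma$.

\emph{The Peierls estimate.} Fix a cube $x_0$. If it lies in the unbounded class of every wall, then removing all walls does not move its face. So $x_0$ is regular and has height zero.

Otherwise, start with a wall containing or surrounding $x_0$. Repeatedly add any wall containing a cube $x$ whose distance from the walls already chosen is at most $N(x)$. Let $j$ be the sum of $N(x)$ over all chosen walls, and remove these walls.

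The number of faces drops by at least $2^{-D}\sum(N(x)-1)\geq2^{-D-1}j$. A remaining cube at distance $r$ from the chosen walls has $N(x)\leq\max\{1,r\}$. So $\sum g$ changes by at most $C\varepsilon j$.

The chosen walls can be joined to each other and to $x_0$ by paths of total length $O(j)$. Their shapes are connected and have $O(j)$ faces in total. Hence there are at most $C^j$ possible collections of shapes. The probability that $x_0$ is not regular of height zero is therefore at most $\sum_{j\geq1}C^j\exp(-2^{-D-1}Kj)\leq\varepsilon$.

Let $\Lambda_0$ grow along a subsequence, and recall the Peierls bound for finite components. This gives the required measure. It is not periodic. If there were only finitely many extreme Gibbs measures, translations would permute them and every Gibbs measure would be periodic.
\end{proof}

The next statement concerns a torus of even side $L$. Let $P'$ be the translate of $P$ by $L/2$ in the first coordinate. In the \emph{twisted} gas, the tensions are charged to $F=\partial n+P'$ in place of $\partial n$.

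\begin{proposition}\label{pin}
Let $d\geq3$ and $D=d-2$. Let the tension be $K_1$ on $P$ and $K\geq10K_1$ elsewhere. For large $L$ and every $S\subset P$, the twisted gas satisfies
\[
\big\langle\exp(K|S\setminus F|/8)\big\rangle\leq3e^{|S|}.
\]
\end{proposition}

\begin{proof}
The cycle $F+P$ is a boundary. Let $\gamma$ be the union of those of its components which contain a face of $S$ or have at least $L/10$ faces. The other components lie in boxes and are boundaries. So $\gamma$ is a boundary. Its projection to the base vanishes, and hence $|\gamma\cap P|\leq|\gamma\setminus P|$.

The terms $\Psi_X$ with $|X|\leq L/10$ depend only on $\partial n$ in $B(X)$. The other terms sum to $o(1)$ as $L\to\infty$. Adding to $n$ a fixed chain with boundary $\gamma$ thus lowers the energy by at least $K|\gamma|/4-o(1)$. So a given value of $\gamma$ has probability at most $2e^{-K|\gamma|/4}$.

Since $S\setminus F\subset\gamma$, the expectation is at most $2\prod(1+e^{-K|\gamma'|/8})$. The product is over connected sets $\gamma'$ which contain a face of $S$ or have at least $L/10$ faces. It is at most $\exp(\varepsilon|S|+o(1))$.
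\end{proof}

\section{Proof of Theorems \ref{T1} -- \ref{T3}}\label{s7}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Fix $\eta$ as in Section \ref{s6}. Take all tensions large enough for that section and for Theorem \ref{T4}.

Let $d\geq4$ and use constant tensions. For $k=d-2$, the set $\Gt$ corresponds to a gas of dimension $1$, and $\Kt$ to a gas of dimension $d-2$. For $k=1$ the roles are exchanged. Propositions \ref{line} and \ref{surf} give the assertions on the number of states.

Let $d=3$ and $k=1$. Both gases have dimension one. Give one of them the tensions of Proposition \ref{line3}, so that its Gibbs measure is unique. Give the other the tensions of Proposition \ref{pin}. Apply that proposition with $S=\{f\}$, keeping the terms $\Psi_X$ which lie in a fundamental box centered at the origin. As $L\to\infty$, the twist recedes to infinity. We obtain a Gibbs measure under which $f\in P$ carries flux with probability close to one. The empty boundary condition gives another one, under which this probability is close to zero. The two ways of assigning the tensions give the two theorems.

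In each case of non-uniqueness, some face carries flux with probability greater than $1/2$ in one of the states. In the quantum case, \eqref{Fq} shows that $\varrho(S)<0$ for an operator $S$ induced by a signed permutation of finitely many coordinates. This is impossible if the corresponding local density matrix has a nonnegative kernel.

In the Euclidean case, let $z$ be the product in \eqref{Fe}. Let $\phi$ be the increment of $\arg z(\tau)$ over $[0,1/2]$, and put $f=e^{i\phi/2}$. Then $f\cdot\overline{f\circ\vartheta}=(-1)^{F_b}$, which has negative mean. So the measure is not OS-positive. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
We force heavy rotors on a plane to wind around their circles, and couple them so that their phases order.

Take $k=1$, and identify the faces $b$ with their duals. Let $P$ consist of the squares $[0,1]^2\times\{v\}$, $v\in\Z^{d-2}$. Let $K_c$ be a large constant. Put $K_b=K_1$ on $P$ and $K_b=K$ elsewhere.

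The cells containing squares of $P$ form a $(d-2)$-dimensional \emph{layer}. Each such cell $y$ contains exactly one square $b(y)\in P$ with $v\in(2\Z)^{d-2}$. Put $\zeta_y=z_{y,b(y)}$. To the crystal of Section \ref{s4} add the energy
\[
H'=\frac{J'}2\sum|\zeta_y-\zeta_{y'}|^2,
\]
summed over nearest-neighbor pairs in the layer. The result is again a crystal. The parameters are chosen large in this order: $J'$, an auxiliary number $A$, then $K_1$, $K$, $J$, and the accuracy. Below, $C$ depends only on $d$. Set
\[
\hat\zeta_y=\Big(\int_0^1\zeta_y(\tau)e^{-2\pi i\tau}\dd\tau,\ \int_0^1\zeta_y(\tau)e^{2\pi i\tau}\dd\tau\Big)\in\mathbb C^2.
\]

\emph{Step 1: the system without $H'$.} Take a torus of $L^d$ cells, with $L$ even. The layer has $V=L^{d-2}$ cells. Let $\mu_L^0$ be the loop measure without $H'$, reweighted by
\[
\prod_{b\in P'}\prod_{y\supset b}h(I_b)^{1-2[\sum_{c\subset b}w_{y,c}]}.
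\]
This exchanges the two parities on $P'$ in \eqref{wE}. By the proof of Theorem \ref{T4}, the flux is that of a twisted gas. So Proposition \ref{pin} applies.

Call a cell of the layer \emph{bad} if $|\hat\zeta_y|^2<\alpha$. Here $\alpha\in[1/2,3/4]$ is not an atom of the law of $|\hat\zeta_y|^2$ in the ideal cell. A heavy free rotor with odd winding number is, with high probability, uniformly close to a rotation of speed $\pm2\pi$. So if $K_1$ is large, an ideal cell with $\sum_{c\subset b(y)}w_{y,c}$ odd is bad with probability at most $e^{-A}/2$.

Add the label good or bad to the sector. In \eqref{prod} this changes only the positive scalar factor, so the proof of Lemma \ref{sec} still applies. Consequently, given $w$ and the other labels, a cell with odd sum is bad with $\mu_L^0$-probability at most $e^{-A}$.

The sum is even only if $b(y)\notin F$, or if $u\neq0$ at a cell touching $y$. Here $n,u$ are as in the proof of Theorem \ref{T4}. Given $n$ and the other values of $u$, the probability of $u\neq0$ at a given cell is at most $\exp(-3^dA)$ when $J$ is large.

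Let $N$ be the number of bad cells. Integrate first over the labels, then over $u$, and finally use Proposition \ref{pin} with $S=P$ and $K\geq2^{d+1}A$. This gives
\begin{equation}\label{bad}
\mu_L^0(e^{AN})\leq e^{CV}.
\end{equation}
The function $(|\zeta_y|_2^2-1)_+$ vanishes on ideal loops. By \eqref{obs} and Lemma \ref{app}, we thus have $\mu_L^0(|\zeta_y|_2^2)\leq2$ for high accuracy.

\emph{Step 2: switching on $H'$.} Let $\mu_L$ be $\mu_L^0$ reweighted by $\exp(-\int H'\dd\tau)$. Since $H'\geq0$, Jensen's inequality gives $\dd\mu_L/\dd\mu_L^0\leq e^{CJ'V}$. If $A$ is large compared with $J'$, then \eqref{bad} shows that $\mu_L(N>V/2)\to0$. Hence, for large $L$,
\begin{equation}\label{sr}
\frac1V\sum_y\mu_L(|\hat\zeta_y|^2)\geq\frac15.
\end{equation}

\emph{Step 3: long-range order.} Consider a reflection in a hyperplane on which one of the last $d-2$ coordinates is an integer. By Lemma \ref{app}(a), it maps the loop measure of each cell to that of its mirror image. It preserves the reweighting, which is a product of one-cell factors, and the choice of $b(y)$. Every coupling across the hyperplane is ferromagnetic and joins a coordinate to its mirror image.

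So $\mu_L$ is reflection positive in these spatial directions. The Gaussian domination of \cite{FSS} therefore applies to the layer: the partition function does not increase if, in $H'$, each $\zeta_y$ is shifted by a deterministic loop. Use shifts in the span of $e^{\pm2\pi i\tau}$ and expand to second order. With $\bar\zeta=V^{-1}\sum_y\hat\zeta_y$, we get the infrared bound
\[
\frac1V\sum_y\mu_L(|\hat\zeta_y-\bar\zeta|^2)\leq\frac C{J'V}\sum_{p\neq0}\Big(\sum_{i=1}^{d-2}(1-\cos p_i)\Big)^{-1}\leq\frac C{J'}.
\]
Here $p$ runs over the momenta of the layer, and we used $d-2\geq3$. For large $J'$, this and \eqref{sr} give $\mu_L(|\bar\zeta|^2)\geq1/10$.

Let $\bar\zeta_R$ be the average of $\hat\zeta_y$ over a box of even side $R$ in the layer. The measure $\mu_L$ is invariant under even translations along the layer, and $\bar\zeta$ is the mean of the even translates of $\bar\zeta_R$. By convexity, $\mu_L(|\bar\zeta_R|^2)\geq1/10$.

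\emph{Step 4: the limit.} By \cite[Lemma 4.1]{KP}, for some $\lambda>0$ and all $\varkappa,\delta>0$, the conditional mean of $\exp(\lambda|\omega_\ell|^2_{C^{1/4}}+\varkappa|\omega_\ell|_2^2)$ given the other loops is at most
\[
{\rm const}\cdot\exp\Big(\delta\sum_{\ell'}|J_{\ell\ell'}|\,|\omega_{\ell'}|_2^2\Big).
\]
Our reweighting changes only the constant. For small $\delta$, H\"older's inequality bounds these exponential moments under $\mu_L$, uniformly in $\ell$ and $L$. Thus a subsequence of the $\mu_L$ converges weakly, together with its second moments. Since $P'$ recedes to infinity, the limit $\mu$ belongs to $\Gt$, as in \cite[Subsection 6.5]{KP}.

By the ergodic theorem, $\bar\zeta_R$ converges in $L^2(\mu)$ to a tail measurable vector $\zeta_\infty$ with $\mu(|\zeta_\infty|^2)\geq1/10$. Choose a real linear form $l$ such that the tail event $\{l(\zeta_\infty)>0\}$ has positive probability. Conditioning on this event gives a measure $\mu'\in\Gt$ with $\mu'(\zeta_\infty)\neq0$. Hence $\mu'(\hat\zeta_y)\neq0$ for some $y$. So the mean of one of the two oscillator coordinates forming $\zeta_y$ has a nonzero Fourier coefficient at frequency $2\pi$, and is not constant in $\tau$. \hfill$\square$

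\end{document}
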